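\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\chr}{char}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\begin{document}
\title[Rees algebras of LSS ideals]{Rees algebras of Lov\'asz-Saks-Schrijver ideals and parity binomial edge ideals beyond almost complete intersections}
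\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_G(d)$, $d\ge 2$, be the Lov\'asz-Saks-Schrijver (LSS) ideal of a graph $G$ over an arbitrary field. We prove that its Rees algebra is Cohen-Macaulay whenever each component of $G$ has at most one cycle. For these graphs we show that $L_G(d)$ is of linear type if and only if every even cycle has a vertex of degree at most $d$. This proves a conjecture of A.~Kumar. The same statements hold, with $d=2$, for parity binomial edge ideals, permanental edge ideals and binomial edge ideals. For $d=2$ and characteristic not two, we extend the Cohen-Macaulayness to a class of graphs containing all those whose LSS ideal is an almost complete intersection. We also show that it can fail for a graph with two cycles.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ is a field and $G$ is a finite simple graph on $[n]=\{1,\ldots,n\}$. Each of the following ideals has one bilinear generator for every edge $\{i,j\}$ of $G$.
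\begin{itemize}
\item \textbf{Lov\'asz-Saks-Schrijver ideals} \cite{HMSW,CW}: $L_G(d)$ is generated by the polynomials $\sum_{l=1}^d x_{il}x_{jl}$. We write $L_G$ for $L_G(2)$.
\item \textbf{Parity binomial edge ideals} \cite{KSW}: $\mathcal I_G$ is generated by the $x_ix_j-y_iy_j$.
\item \textbf{Permanental edge ideals} \cite{HMSW}: $\Pi_G$ is generated by the $x_iy_j+x_jy_i$.
\item \textbf{Binomial edge ideals} \cite{HHHKR,Oh}: $J_G$ is generated by the $x_iy_j-x_jy_i$.
\end{itemize}

Jayanthan, Kumar and Sarkar \cite{JKS} found the graphs for which $J_G$ is an almost complete intersection, and showed that the Rees algebra is then Cohen-Macaulay. A.~Kumar \cite{K} did the same for $L_G$, $\mathcal I_G$ and $\Pi_G$ when $\chr\K\ne2$. Almost complete intersections among the $L_G(d)$ were studied in \cite{ANKV}. The Rees algebra of $J_G$ is also known to be Cohen-Macaulay for closed graphs \cite{ERT} and complete multipartite graphs \cite{WLW}.

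In this article we remove the almost complete intersection hypothesis. We prove that, for all four classes, all $d\geq2$ and all fields, the Rees algebra and the associated graded ring are Cohen-Macaulay if each component of $G$ is a tree or unicyclic. For $L_G$, $\mathcal I_G$ and $\Pi_G$ with $\chr\K\neq2$, we also allow non-bipartite components with one more edge than vertices, subject to a degree condition when the component is a cactus (Theorem \ref{main}). This includes every almost complete intersection of \cite{K}, and the difference between the number of generators and the height can now be arbitrarily large. We obtain normality as well in many cases. For every $d$, we give a graph with two cycles whose Rees algebra is not Cohen-Macaulay (Proposition \ref{sharp}).

We then turn to the defining equations. Villarreal \cite{V} proved that the edge ideal $L_G(1)$ of a connected graph is of linear type exactly when $G$ is a tree or odd unicyclic. Kumar conjectured that $L_G$ is of linear type for odd unicyclic graphs \cite[Conjecture 5.8]{K}, and \cite[Conjecture 4.17(a)]{JKS} predicted that $J_G$ is of linear type for all trees and unicyclic graphs. Amalore Nambi and N.~Kumar \cite{ANK} proved the latter for trees and gave a unicyclic counterexample. Graphs whose edge binomials form a $d$-sequence are treated in \cite{ANK2,ANS}. We give a complete answer for trees and unicyclic graphs: each of the ideals above is of linear type unless $G$ has an even cycle all of whose vertices have degree greater than $d$. In that case the relation type is half the length of the cycle (Theorem \ref{linear}). In particular, Kumar's conjecture holds.

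The proofs in \cite{JKS,K} reduce to computing the depth of the quotient ring, by a criterion for almost complete intersections. We instead pass to a blow-up on which the ideal is locally monomial, resolve all powers by one cellular complex, and push it forward. Cellular resolutions are due to Bayer and Sturmfels \cite{BS}. Labelling the cells of a hyperplane arrangement by rounded divisors is an idea of Jow and Miller \cite{JM} for multiplier ideals, and of Hanlon, Hicks and Lazarev \cite{HHL} for toric subvarieties. Our contribution is to control the pushforward through fractional edge covers of $G$.

Section 2 fixes notation. Section 3 constructs the complex. Cohen-Macaulayness is proved in Section 4, and Section 5 treats the linear type property.

\section{Preliminaries}

Put $E=E(G)$ and $m=|E|$, and let $E_i$ be the set of edges at the vertex $i$. We identify a subgraph with its edge set. For $F\subseteq E$ and $X\subseteq[n]$, let $\deg_F(i)=|F\cap E_i|$, let $F[X]$ be the graph induced by $F$ on $X$, and let $e_F(X)$ be its number of edges. Counting the edges of $F$ that meet $X$ gives
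\begin{equation}\label{count}
\sum_{i\in X}\deg_F(i)-e_F(X)\le |F|.
\end{equation}
We regard $\mathbb R^F$ as a subspace of $\mathbb R^E$ and write $z(A)=\sum_{e\in A}z_e$. A \emph{cactus} is a connected graph whose cycles are pairwise edge-disjoint. We put $a^+=\max(a,0)$.

Fix $d\ge2$. Let $v_i=(x_{i1},\ldots,x_{id})$, let $S=\K[x_{il}]$, and let $\m_i$ be the ideal generated by the entries of $v_i$. Fix a non-degenerate bilinear form $\langle\ ,\ \rangle$ on $\K^d$ which is symmetric or alternating. For an edge $e=\{i<j\}$ put $g_e=\langle v_i,v_j\rangle$, and set
\[
\LL_G=(g_e:e\in E),\qquad W=\{i\in[n]:\deg_G(i)>d\}.
\]
All four classes in the introduction have this form. Let $R=S[T_e:e\in E]$. The \emph{defining ideal} of the Rees algebra $\R(\LL_G)$ is the kernel of $R\to S[t]$, $T_e\mapsto g_et$. The largest $T$-degree of its minimal generators is the \emph{relation type}. The ideal $\LL_G$ is of \emph{linear type} if the defining ideal is generated in $T$-degree one.

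\begin{remark}\label{facts}
Let $I\neq 0$ be a proper homogeneous ideal of a polynomial ring $S$.
\begin{enumerate}
\item $\R(I)$ is Cohen-Macaulay if and only if $\gr_S(I)$ is \cite{Hu,Li}.
\item $I$ is of linear type if and only if $\Sym_{S/I}(I/I^2)\to\gr_S(I)$ is an isomorphism \cite{Va}.
\end{enumerate}
For a sum of ideals in disjoint sets of variables, each of the two algebras in (2) is the tensor product over $\K$ of those of the summands. So both properties pass from the components of $G$ to $G$. They also descend along field extensions, as do normality and the degrees of the defining equations.
\end{remark}

For a complex $\M$ of graded modules we write $\Tor_q(\M,\K)=H_q(\M\otimes^{\mathbf L}\K)$. If $\M$ is bounded with finitely generated homology, these spaces give the terms of its minimal free resolution. For a finitely generated graded $S$-module $A$, the complex $\RHom_S(A,S)$ has $\Tor_q\neq0$ only for $-\pd A\le q\le0$.

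\begin{setup}\label{setup}
The graph $G$ is connected, $m\ge1$, and one of the following holds.
\begin{enumerate}
\item[(A)] $G$ is a tree or a unicyclic graph.
\item[(B)] $d=2$, $\chr\K\ne2$, the form is symmetric, $G$ is non-bipartite and $m=n+1$. If $G$ is a cactus, then some odd cycle has a vertex of degree two in $G$.
\end{enumerate}
If $d=2$, a \emph{circuit} is an even cycle, an odd cycle in case the form is alternating, or a \emph{handcuff}. A handcuff consists of two edge-disjoint odd cycles and the path, possibly of length zero, joining them. If $d\ge3$ there are no circuits.
\end{setup}

In case (B), if $G$ is not a cactus, its cycles lie in a \emph{theta}, a union of three internally disjoint paths with common ends. Exactly one of these three cycles is even. The following facts are now immediate in both cases.
\begin{enumerate}
\item[(P1)] $G[W]$ becomes bipartite after deleting at most one edge.
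\item[(P2)] $G$ has at most one circuit $C$. If $C$ exists, every cycle of $G[W]$ shares an edge with it.
\end{enumerate}

We need one fact on fractional covers, proved by standard threshold rounding.

\begin{lemma}\label{cover}
Let $F$ be a graph on $[n]$, $k\in\mathbb Z$, and $b\in\mathbb Z^n$ with $b_i\le\deg_F(i)$. Put $V^+=\{i:b_i>0\}$, and suppose that $F[V^+]$ becomes bipartite after deleting at most one edge. Suppose that $z(F)\ge k$ for all $z\in[0,1]^F$ with $z(E_i)\ge b_i$ for all $i$. Then there is $X\subseteq V^+$ such that
\[
\sum_{i\in X}b_i-e_F(X)\ge k\qquad\text{and}\qquad \deg_{F[X]}(i)<b_i\ \text{ for all } i\in X.
\]
\end{lemma}

\begin{proof}
By linear programming duality there is $a\in\mathbb R^n_{\ge0}$, supported on $V^+$, with
\[
\sum_i a_ib_i-\sum_{\{i,j\}\in F}(a_i+a_j-1)^+\ge k.
\]
As $b_i\le\deg_F(i)$, we may assume $a_i\le1$. Write $V^+=V_1\sqcup V_2$ with at most one edge inside a part. For $\theta$ uniform in $[0,1]$ let
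\[
X=\{i\in V_1:a_i>\theta\}\cup\{i\in V_2:a_i>1-\theta\}.
\]
Then $i\in X$ with probability $a_i$. An edge $\{i,j\}$ lies in $X$ with probability $(a_i+a_j-1)^+$, except that for the exceptional edge the probability is $\min(a_i,a_j)\le(a_i+a_j-1)^++\frac12$. So the integer $\sum_{X}b_i-e_F(X)$ has expectation at least $k-\frac12$, and it is at least $k$ for some $X$. An inclusion-minimal set with this property satisfies the second condition.
\end{proof}

\section{A Cellular Complex for the Rees Algebra}

In this section $G$ is as in Setup \ref{setup} and $\K$ is algebraically closed.

\subsection{The blow-up}
Let $Y_0$ be the product of $n$ copies of the blow-up of $\mathbb A^d$ at the origin, with exceptional divisors $\Lambda_1,\ldots,\Lambda_n$. It is a vector bundle over $P=(\PP^{d-1})^n$, and the $\Lambda_i$ are the coordinate hyperplanes of the fibres. Let $D_e\subset P$ be the divisor $g_e=0$. If there is a circuit $C$, put $Z=\bigcap_{e\in C}D_e$, let $Y$ be the blow-up of $Y_0$ along the preimage of $Z$, with exceptional divisor $\Lambda_0$, and put $E_0=C$. Otherwise put $Y=Y_0$ and omit the index $0$ everywhere. We write $D_e$ and $\Lambda_i$ also for the corresponding strict transforms on $Y$.

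\begin{lemma}\label{divisors}
The variety $Y$ is smooth, and
\[
\operatorname{div}(g_e)=D_e+\sum_{a:\,e\in E_a}\Lambda_a,\qquad K_Y=(d-1)\sum_{i=1}^n\Lambda_i+(|C|-2)\Lambda_0.
\]
At each point, local equations of those $D_e,\Lambda_a$ that pass through it form a regular sequence. These divisors have simple normal crossings if $G$ is a tree, or if $d=2$ and $\chr\K\ne2$.

If $C$ exists, then $Z=Z'\times\prod_{i\notin V(C)}\PP^1$ has codimension $|C|-1$. If $C$ is a cycle, $Z'$ is the diagonal $\PP^1$, up to automorphisms of the factors. If $C$ is a handcuff, $Z'$ consists of two reduced points which differ in every coordinate.
\end{lemma}

\begin{proof}
We first work on $P$. For a forest $F$, removing leaves one at a time shows that $\bigcap_{e\in F}D_e$ is an iterated projective bundle. It is therefore smooth and irreducible of codimension $|F|$. This settles trees.

Let $G$ be unicyclic, let $e_0$ be an edge of the cycle, and let $F$ contain the cycle. If $d\ge3$, any two points of $\PP^{d-1}$ have a common orthogonal point, so on $\bigcap_{e\in F\setminus e_0}D_e$ the two ends of $e_0$ take arbitrary values. If $d=2$, then $D_{\{i,j\}}$ is given by $p_j=p_i^\perp$, and the involution $p\mapsto p^\perp$ is trivial exactly when the form is alternating. Thus, if there is no circuit, $D_{e_0}$ does not contain $\bigcap_{e\in F\setminus e_0}D_e$, and all intersections have the expected codimension. If the cycle is a circuit, then $Z$ is as described, and any $|C|-1$ of the $D_e$, $e\in C$, cut it out.

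Suppose $d=2$, $\chr\K\ne2$ and the form is symmetric. We may take the form to be $x_iy_j+x_jy_i$. The $D_{\{i,j\}}$ through a given point then have local equations $t_i+t_j$, where $t_i$ is $y_i/x_i$, or $x_i/y_i$ if $x_i$ vanishes at the point. The linear forms $t_i+t_j$, $\{i,j\}\in E$, have rank $n-1$ if $G$ is bipartite and $n$ otherwise. So they are independent if there is no circuit, and otherwise satisfy one relation, whose support is $C$. This also gives the description of $Z$.

Passing to $Y_0$ and adding the $\Lambda_i$ preserves these properties. If $C$ exists, we have seen that the divisors have normal crossings once any one $D_e$, $e\in C$, is omitted, and that the other $|C|-1$ of these cut out $Z$ locally. Hence the strict transforms of the $D_e$, $e\in C$, meet each fibre $\PP^{|C|-2}$ of $\Lambda_0$ in hyperplanes in general position, and we have normal crossings on $Y$. The two formulas are the usual ones for smooth blow-ups.
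\end{proof}

For a vector $\delta=(\delta_a)$ of non-negative integers put
\[
\OO(\delta)=\OO_Y\Big(\sum_a\delta_a\Lambda_a\Big),\quad j_i=(\delta_i-d+1)^+\ \ (i\in[n]),\quad H=\{i:j_i>0\},\quad \m^{\jj}=\prod_i\m_i^{j_i}.
\]
Call $\delta$ \emph{ordinary} if there is no circuit or $\delta_0\le|C|-2$. Call it \emph{special} if $\delta_0=|C|-1$ and $\delta_i\ge\deg_C(i)-1$ for all $i$. Let $\mathfrak a\subset S$ be the multihomogeneous ideal of $Z$. Put $\eta=1$ if $C$ is a cycle and $\sum_{i\in V(C)}j_i\ge|C|$, and $\eta=0$ otherwise.

\begin{lemma}\label{bundles}
There are isomorphisms, compatible with the inclusions among the $\OO(\delta)$,
\[
\RG(Y,\OO(\delta))\cong
\begin{cases}\RHom_S(\m^{\jj},S)&\text{if $\delta$ is ordinary},\\
\RHom_S(\m^{\jj}\cap\mathfrak a,S)&\text{if $\delta$ is special}.\end{cases}
\]
We have $\pd\m^{\jj}=(d-1)|H|$. For special $\delta$, the module $A_{\jj}=\m^{\jj}/(\m^{\jj}\cap\mathfrak a)$ has projective dimension $|C|-1+\eta+|H\setminus V(C)|$.
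\end{lemma}

\begin{proof}
By Grothendieck duality for $Y\to\operatorname{Spec}S$, it suffices to show that $\RG(Y,\omega_Y\otimes\OO(\delta)^{-1})$ is the stated ideal. Recall that for the blow-up of a smooth centre of codimension $c$, with exceptional divisor $\Lambda$, the derived pushforward of $\OO(l\Lambda)$ is $\OO$ for $0\le l<c$, and is the ideal sheaf of the centre for $l=-1$. Pushing forward to $Y_0$ and then to $P$, we obtain $\bigoplus\OO_P(\mathbf a)$ in the ordinary case, summed over all $\mathbf a$ with $a_i\ge\delta_i-d+1$. In the special case we obtain the subsheaf of sections vanishing on $Z$.

A summand with some $-d<a_i<0$ has no cohomology. In the special case this still holds, because such an $i$ lies outside $V(C)$. The remaining summands have $\mathbf a\ge\jj$, and then $\OO_P(\mathbf a)$ and $\OO_Z(\mathbf a)$ have no higher cohomology. In the special case $S_{\mathbf a}\to H^0(\OO_Z(\mathbf a))$ is onto. This is clear for a cycle, and for a handcuff it holds because $j_i\ge1$ at a vertex with $\deg_C(i)\ge3$. Since $\bigoplus_{\mathbf a\ge\jj}S_{\mathbf a}=\m^{\jj}$, the isomorphisms follow.

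Projective dimension is additive for tensor products over $\K$, and $\pd\m_i^j=d-1$ for $j>0$. It remains to show that $A'=\bigoplus_{\mathbf a\ge\jj}H^0(\OO_{Z'}(\mathbf a))$, with $\mathbf a$ now indexed by $V(C)$, has projective dimension $|C|-1+\eta$ over the variables of $V(C)$. For a handcuff, $A'$ is a sum of two cyclic modules, each defined by $|V(C)|=|C|-1$ independent linear forms. For a cycle of length $l$, it is the Segre product
\[
\bigoplus_{u\ge0}\Sym^{u+J}\K^2\otimes\Sym^u\K^l,\qquad J=\sum_{i\in V(C)}j_i.
\]
By the K\"unneth formula for local cohomology \cite[Theorem 4.1.5]{GW}, its only possible local cohomology below the dimension $l+1$ is $H^l$, which is non-zero precisely in the degrees $-J\le u\le-l$. So its depth is $l+1-\eta$, over a ring with $2l$ variables.
\end{proof}

\subsection{The complex}
The hyperplanes $z_e\in\mathbb Z$ and $z(E_a)\in\mathbb Z$ divide the simplex $\Delta_k=\{z\in\mathbb R^E_{\ge0}:z(E)=k\}$ into relatively open polytopal cells. The divisor
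\[
D(z)=\sum_e\lceil z_e\rceil D_e+\sum_a\lceil z(E_a)\rceil\Lambda_a
\]
is constant on each cell $\sigma$, and can only decrease on passing to a face. Let $\F^k$ be the complex with $\F^k_p=\bigoplus_{\dim\sigma=p}\OO_Y(-D(\sigma))$, whose differential consists of the inclusions with cellular incidence signs.

\begin{lemma}\label{exact}
The complex $\F^k$ resolves the ideal sheaf $\mathcal J_k=\sum_{z\in\Delta_k}\OO_Y(-D(z))$. If the divisors have simple normal crossings, $\mathcal J_k$ is integrally closed.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_l$ be local equations of the divisors through $y\in Y$, and let $\ell_1,\ldots,\ell_l$ be the corresponding linear forms $z_e$ or $z(E_a)$. Since the $c_\nu$ form a regular sequence, $\OO_{Y,y}$ is flat over the polynomial ring $\K[c_1,\ldots,c_l]$. The stalk of $\F^k$ is the base change of a $\mathbb Z^l$-graded complex over that ring. Its strand of degree $\mathbf u$ is the cellular chain complex of $\{z\in\Delta_k:\ell_\nu(z)\le u_\nu\text{ for all }\nu\}$, which is empty or convex. This proves exactness.

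The exponents $\mathbf u$ for which this set is non-empty are the lattice points of a convex polyhedron, so the monomial ideal is integrally closed. In the normal crossings case the base change is smooth, and preserves this property.
\end{proof}

Orient the cells invariantly under integral translations. Let $T_e$ act on $\F=\bigoplus_{k\ge0}\F^k$ by translating cells by the $e$-th unit vector and multiplying by $g_e$. Then $\F$ is a complex of locally free $\OO_Y[T]$-modules, with one summand for each cell in $[0,1)^E$. Put
\[
\M=\RG(Y,\F).
\]
This is a bounded complex of $R$-modules with finitely generated homology. It is graded by the $T$-degree $k$, and also by the scaling action on the $x_{il}$. By Lemma \ref{exact},
\begin{equation}\label{homology}
H_q(\M)=0\ \text{ for } q>0,\qquad H_0(\M)=\bigoplus_{k\geq0} H^0(Y,\mathcal J_k)\,t^k\subseteq S[t].
\end{equation}

\subsection{Bounds for Tor}\label{data}
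Let $F\subseteq E$ and $1\le k<|F|$, and put $\Delta(F,k)=\{z\in(0,1)^F:z(F)=k\}$. For $z$ in this set,
\[
\OO_Y(-D(z))=\Big(\prod_{e\in F}g_e\Big)\OO(\delta),\qquad \delta_a=|F\cap E_a|-\lceil z(E_a)\rceil .
\]
Here $\delta$ is special if $C\subseteq F$ and $z(C)\le1$, and ordinary otherwise. Fix a vector $\jj$ arising in this way, with support $H$, and let $Q\neq\emptyset$ be the set of $z\in\Delta(F,k)$ that give $\jj$. Put $b_0=1$ and
\[
b_i=\deg_F(i)-d+1-j_i\ \ (i\in H),\qquad b_i=\deg_F(i)-d\ \ (i\in[n]\setminus H).
\]
For $i\in H$ we have $b_i=\lceil z(E_i)\rceil$ on $Q$. Hence
\begin{equation}\label{bbound}
b_i\le\deg_F(i)-d\ \ (i\in[n]),\qquad b_i\ge1\ \ (i\in H),\qquad H\subseteq W.
\end{equation}
For $U\subseteq H\cup\{0\}$, put $b_i^U=b_i-1$ if $i\in H\setminus U$, and $b^U_i=b_i$ for the other $i\in[n]$. Let
\[
\Omega_U=\{z\in\Delta(F,k): z(E_i)>b_i^U\text{ for all } i\in[n],\text{ and } z(C)>1\text{ if }0\in U\}.
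\]
For $B\subseteq H\cup\{0\}$, let $N(B)$ be the simplicial complex $\{U\subseteq B:\Omega_U\ne\emptyset\}$. Let $\beta_s(B)$ be the $s$-th Betti number of its Stanley-Reisner ring in the squarefree multidegree $B$. The Taylor resolution shows that
\begin{equation}\label{taylor}
\beta_s(B)\ne0\ \Longrightarrow\ B\text{ is a union of $s$ minimal non-faces of }N(B).
\end{equation}
If $C\subseteq F$, we also put
\[
H^*=\{0\}\cup\{i\in H:\deg_{F\setminus C}(i)>0\},\qquad h=|H^*\cap V(C)|,\qquad h'=|H\setminus V(C)|,
\]
so that $|H^*|=h+h'+1$.

\begin{proposition}\label{tor}
We have $\Tor^R_q(\M,\K)=0$ for $q\ge m$. In $T$-degree zero the only non-zero Tor is $\Tor_0=\K$. If $\Tor^R_q(\M,\K)_k\ne0$ with $k\ge1$, then for some $F$, $\jj$ and $s$ one of the following holds:
\begin{enumerate}
\item[(a)] $\beta_s(H)\ne0$ and $q\ge|F|-d|H|+s-1$;
\item[(b)] $C\subseteq F$, $\beta_s(H^*)\ne0$ and $q\ge|F\setminus C|-2h'-h+s-\eta$.
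\end{enumerate}
\end{proposition}

\begin{proof}
Cells have dimension at most $m-1$, and by Lemma \ref{bundles} each $\RG(\OO(\delta))$ has Tor only in degrees $\le0$. This proves the first claim. The second holds because $\F^0=\OO_Y$.

Filter $\F$ by the number of non-integral coordinates on a cell. The quotients generated in $T$-degree $k\geq1$ are sums of complexes $\mathcal G\otimes_\K\K[T](-k)$, where $\mathcal G$ has one term $\OO(\delta)$ for each cell of some $\Delta(F,k)$. So $\Tor^S_q(\RG(\mathcal G),\K)\ne0$ for some $F$.

Let $\mathcal G'\subseteq\mathcal G$ be the subcomplex obtained by replacing $\delta_0$ with $\min(\delta_0,|C|-2)$; if there is no circuit, $\mathcal G'=\mathcal G$. The quotient $\mathcal G''$ has one term for each special cell. Filter $\mathcal G'$ and $\mathcal G''$ by $\sum j_i$. Since $\jj$ can only increase on passing to a face, the quotients split according to $\jj$. The piece of $\mathcal G'$ belonging to $\jj$ involves the cells of $Q$, and that of $\mathcal G''$ involves the cells of $Q^*=Q\cap\{z(C)\le1\}$.

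In each piece, enlarge every $\delta_i$ to $j_i+d-1$, and for $\mathcal G'$ enlarge $\delta_0$ to $|C|-2$. This is a map of complexes. By Lemma \ref{bundles} it induces an isomorphism on $\RG$, term by term. Afterwards all cells carry the same sheaf. Hence $\RG$ of the two pieces is
\[
C_\bullet(\overline Q,\overline Q\setminus Q)\otimes_\K\RHom(\m^{\jj},S)
\quad\text{and}\quad
C_\bullet(\overline {Q^*},\overline {Q^*}\setminus Q^*)\otimes_\K\RHom(A_{\jj},S)[1].
\]
These relative cellular chain complexes compute Borel-Moore homology. So, for some $\jj$ and $p$, either
\[
H^{BM}_p(Q)\ne0\ \text{ and }\ q\ge p-(d-1)|H|,
\]
or
\[
H^{BM}_p(Q^*)\ne0\ \text{ and }\ q\ge p-(|C|-2+\eta+h').
\]

The set $\Omega_\emptyset$ is convex and relatively open of dimension $|F|-1$, and $Q$ is the complement in it of $\bigcup_{a\in H}\Omega_{\{a\}}$. Likewise $Q^*$ is the complement of $\bigcup_{a\in H^*}\Omega_{\{a\}}$, because for $i\in H\setminus H^*$ the condition $z(E_i)\le b_i$ follows from $z(C)\le1$. The $\Omega_{\{a\}}$ are open and convex, and their nerve is $N(B)$, with $B=H$ or $H^*$. By Poincar\'e-Lefschetz duality and the nerve theorem, the Borel-Moore group in question is $\widetilde H^{|F|-2-p}(N(B);\K)$. Hochster's formula states that $\beta_s(B)=\dim\widetilde H^{|B|-s-1}(N(B);\K)$. Thus $p=|F|-1-|B|+s$ for some $s$ with $\beta_s(B)\ne0$. Substituting gives (a) and (b).
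\end{proof}

\section{Cohen-Macaulayness of the Rees Algebra}

In the next two lemmas we keep the hypotheses and notation of Section \ref{data}. We first describe the minimal non-faces.

\begin{lemma}\label{nonface}
Let $U$ be a minimal non-face of $N(H)$, or of $N(H^*)$ when $C\subseteq F$.
\begin{enumerate}
\item If $0\notin U$, there is a vertex set $X\supseteq U$ with
\[
\sum_{i\in X}b_i^U-e_F(X)\ge k,\qquad \deg_{F[X]}(i)<b^U_i\ \text{ for } i\in X.
\]
\item If $0\in U$, there is a vertex set $X\supseteq U\setminus\{0\}$ with
\[
\sum_{i\in X}\big(b_i^U-\deg_C(i)\big)-e_{F\setminus C}(X)\ge k-1,\qquad \deg_C(i)<b_i^U\ \text{ for } i\in X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{z\in[0,1]^F:z(E_i)\ge b^U_i\text{ for all }i\in[n]\}$. We claim:
\begin{itemize}
\item[$(*)$] no $z\in\Sigma$ satisfies $z(F)<k$ and, in case $0\in U$, also $z(C)\ge1$.
\end{itemize}
Indeed, for small $\epsilon>0$ the point $(1-\epsilon,\ldots,1-\epsilon)$ satisfies all the inequalities defining $\Omega_U$ and has coordinate sum greater than $k$. The segment joining it to such a $z$ would meet $\Omega_U$.

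(1) By $(*)$, \eqref{bbound} and (P1), Lemma \ref{cover} gives a set $X$ satisfying both inequalities. It is non-empty, as $k\ge1$. A point $z\in\Omega_{U\cap X}$ would satisfy $k=z(F)\ge\sum_Xz(E_i)-e_F(X)>k$. So $U\cap X$ is a non-face, and $U\subseteq X$ by minimality.

(2) Let $z^0$ be a vertex of $\Sigma$ minimizing $z(F)$. Since $U\setminus\{0\}$ is a face, $z^0(F)<k$. Hence $z^0(C)<1$ by $(*)$.

The edges on which $z^0$ is fractional form vertex-disjoint odd cycles of $G[W]$, and $z^0=\frac12$ on them. We recall the standard argument. The fractional coordinates are determined by the equations $z(E_i)=b^U_i$ that hold at $z^0$, and each such equation involving one fractional edge involves at least two. Counting incidences shows that the equation holds at each end of a fractional edge, and that each such end lies on exactly two fractional edges. There $b_i^U>0$, so $i\in W$. Uniqueness of the solution forces the cycles to be odd and the values to be $\frac12$.

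By (P2) and $z^0(C)<1$, there is at most one such cycle, and it has exactly one edge in $C$. Therefore $z^0(F\setminus C)$ is an integer, and so is at most $k-1$. Suppose that $z^1\in\Sigma$ has $z^1(F\setminus C)<k-1$. Moving slightly from $z^0$ towards $z^1$ gives $z\in\Sigma$ with $z(C)<1$ and $z(F\setminus C)<k-1$. Increasing coordinates on $C$ until $z(C)=1$ contradicts $(*)$. Thus $z(F\setminus C)\ge k-1$ on $\Sigma$.

Now set $z=1$ on $C$, and apply Lemma \ref{cover} to $F\setminus C$ and the integers $b^U_i-\deg_C(i)$. This gives $X$ satisfying both inequalities. A point of $\Omega_{(U\cap X)\cup\{0\}}$ would have $z(F\setminus C)\ge k-1$ and $z(C)>1$, which is impossible. So $U\setminus\{0\}\subseteq X$ by minimality.
\end{proof}

\begin{lemma}\label{estimate}
If $\Tor_q^R(\M,\K)_k\ne0$ and $k\ge1$, then $q\ge1$. If moreover (A) holds, $q=1$ and $k\ge2$, then $G[W]$ contains a cycle of length $2k$.
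\end{lemma}

\begin{proof}
We treat the two cases of Proposition \ref{tor}, using \eqref{taylor} throughout.

\emph{Case (a).} If $s=0$, then $H=\emptyset$ and $q\ge|F|-1\ge k$. If $s=1$, then $H$ is a minimal non-face. Lemma \ref{nonface}(1), \eqref{bbound} and \eqref{count} give $X\supseteq H$ with
\[
k\le|F|-d|X|\le|F|-d|H|\le q.
\]
Let $s\ge2$. By \eqref{count} and \eqref{bbound},
\begin{equation}\label{kappa}
q\ge\big(|H|-e_F(H)\big)+\kappa,\qquad \kappa=\sum_{i\in H}(b_i-1)+s-1\ge1.
\end{equation}
If $\kappa=1$, then $s=2$ and $b_i=1$ on $H$. By Lemma \ref{nonface}(1), $H$ is then a union of two independent sets, so $F[H]$ is bipartite. Now $e_F(H)\le|H|$ unless $F[H]$ contains the theta of case (B). In that case $e_F(H)=|H|+1$ and $F[H]$ is not bipartite, so $\kappa\ge2$. Hence $q\ge1$ always.

Suppose that (A) holds, $q=1$ and $k\ge2$. Then $\kappa=1$ and $e_F(H)=|H|$, so $F[H]$ is connected, bipartite and unicyclic. Equality in \eqref{kappa} forces every edge of $F$ to meet $H$. As $G$ has only one cycle, a vertex $i\notin H$ has $\deg_F(i)\le1$, and so $b_i<0$. Thus $X=U$ in Lemma \ref{nonface}(1). Since every independent $k$-subset of $F[H]$ is a non-face, these subsets are precisely the minimal non-faces. The only pair of them that can cover $H$ is the pair of colour classes $U_1,U_2$. Hence $|H|=2k$.

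Suppose that $F[H]$ has a leaf, say $x\in U_1$ with neighbour $y$. Then $U_3=(U_2\setminus\{y\})\cup\{x\}$ is a third minimal non-face. In multidegree $H$ of the Taylor complex tensored with $\K$, the only basis element of homological degree two is $\{U_1,U_2\}$. Up to sign it is the boundary of $\{U_1,U_2,U_3\}$. This contradicts $\beta_2(H)\ne0$. So $F[H]$ is a cycle of length $2k$.

\emph{Case (b).} Here $d=2$ and $s\ge1$. If $s=1$, Lemma \ref{nonface}(2), \eqref{bbound} and \eqref{count} give
\[
k-1\le|F\setminus C|-2|X|\le|F\setminus C|-2h-2h'.
\]
So $q\ge k+h-\eta$. If $C$ is a cycle then $H\subseteq H^*$, because $\deg_F\ge3$ on $H$. Hence $\eta\le h$, and $q\ge k$.

Let $s\ge2$. Put $\tau=0$ if (A) holds or $C$ is a handcuff, and $\tau=1$ otherwise. Contracting $C$ to a vertex turns $G$ into a multigraph with $\tau$ cycles. Therefore $e_{F\setminus C}(H)\le h'+\tau$, and \eqref{count} gives
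\[
|F\setminus C|\ge\sum_{i\in H}\deg_{F\setminus C}(i)-h'-\tau .
\]
If $C$ is a handcuff, the sum is at least $3h'+h$ and $\eta=0$, so $q\ge s\ge2$. If $C$ is a cycle, then $\deg_F(i)=b_i+j_i+1$ on $H$ gives
\[
q\ge\sum_{i\in H}(b_i+j_i-2)+s-\eta-\tau.
\]
This is at least $2-\tau$ unless $s=2$, $\eta=1$ and $b_i=j_i=1$ on $H$. In that situation $V(C)\subseteq H$, and two minimal non-faces cover $H^*$. By Lemma \ref{nonface}(2), one that contains $0$ has no vertex of $C$. So the other contains $V(C)$ and not $0$. By Lemma \ref{nonface}(1) it is independent in $F\supseteq C$, which is absurd. Thus $q\ge2-\tau\ge1$, and $q\ge2$ in case (A).
\end{proof}

We can now prove the main theorem. The field $\K$ is again arbitrary.

\begin{theorem}\label{main}
Let $G$ be a graph with at least one edge, each of whose components is of one of the following types:
\begin{enumerate}
\item[(A)] a tree or a unicyclic graph;
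\item[(B)] a non-bipartite graph with one more edge than vertices, which either is not a cactus or has an odd cycle through a vertex of degree two.
\end{enumerate}
If type (B) occurs, assume that $d=2$, $\chr\K\ne2$ and the form is symmetric. Then $\R(\LL_G)$ and $\gr_S(\LL_G)$ are Cohen-Macaulay.

Moreover, $\R(\LL_G)$ is normal if $G$ is a tree, or if $G$ is connected, $d=2$ and $\chr\K\ne2$.
\end{theorem}

\begin{proof}
By Remark \ref{facts} we may assume that $G$ is connected and $\K$ is algebraically closed. By Proposition \ref{tor} and Lemma \ref{estimate}, the minimal free resolution of $\M$ lies in homological degrees $0,\ldots,m-1$. Its term in degree zero is $R$, generated in $T$-degree zero. By \eqref{homology} it is a resolution of $\bigoplus_kH^0(Y,\mathcal J_k)t^k$. This module is therefore generated by its degree zero part $S$. Since $T_e$ acts as $g_et$, we conclude that
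\begin{equation}\label{identify}
H^0(Y,\mathcal J_k)=\LL_G^k\ \text{ for all }k,\qquad \M\cong\R(\LL_G).
\end{equation}
Thus $\pd_R\R(\LL_G)\le m-1=\dim R-\dim\R(\LL_G)$, and $\R(\LL_G)$ is Cohen-Macaulay. So is $\gr_S(\LL_G)$, by Remark \ref{facts}. Under the hypotheses of the last assertion, Lemmas \ref{divisors} and \ref{exact} show that every $\mathcal J_k$ is integrally closed. By \eqref{identify}, so is every power of $\LL_G$.
\end{proof}

\begin{remark}
Let $\chr\K\ne2$. By the classification in \cite[Section 3]{K}, if $L_G$ is an almost complete intersection, then each component of $G$ is a tree, a unicyclic graph, a non-bipartite graph obtained by adding a chord to a unicyclic graph, or two odd cycles joined by an edge. So Theorem \ref{main} contains the Cohen-Macaulayness of the Rees algebras and associated graded rings in \cite{K}. It also applies, for example, to the LSS ideal $L_G$ of a star with $m\geq2$ edges, which has height two.
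\end{remark}

Next we show that Theorem \ref{main} does not extend to all graphs with two cycles. For a graph $\Gamma$, let $\Gamma^*$ be obtained by attaching $d-1$ leaves to every vertex. For binomial edge ideals, a more general version of the following localization is \cite[Theorem 1.5]{ANS}.

\begin{lemma}\label{whisker}
Let $\K'$ be the field of rational functions in the variables of the new leaves. After localizing so that $\K'$ becomes the ground field, a linear change of variables turns $\LL_{\Gamma^*}$ into
\[
(y_{il}:i\in V(\Gamma),\ 1\le l<d)+I(\Gamma),\qquad I(\Gamma)=(u_iu_j:\{i,j\}\in E(\Gamma)).
\]
\end{lemma}

\begin{proof}
The generators $y_{il}$ given by the new edges at $i$ are $d-1$ independent $\K'$-linear forms in $v_i$. Let $w_i$ span their common kernel. Complete them to a basis by a linear form $u_i$ with $u_i(w_i)=1$. Modulo the $y_{il}$ we have $v_i=u_iw_i$, and so $g_{\{i,j\}}=\langle w_i,w_j\rangle u_iu_j$. The scalar is non-zero, since $w_i$ and $w_j$ are independent generic points of $\PP^{d-1}$.
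\end{proof}

The next graph $\Gamma$ is the standard example with a non-normal edge ring \cite{SVV}.

\begin{proposition}\label{sharp}
Let $\Gamma$ consist of the triangles on $\{1,2,3\}$ and $\{5,6,7\}$ and the edges $\{3,4\}$, $\{4,5\}$. Then $\Gamma^*$ is a non-bipartite cactus with $7d$ vertices and $7d+1$ edges, and $\R(\LL_{\Gamma^*})$ is not Cohen-Macaulay.
\end{proposition}

\begin{proof}
Otherwise $A=\R(I(\Gamma))$ would be Cohen-Macaulay, by Lemma \ref{whisker} and Remark \ref{facts}. The element $w=u_1u_2u_3u_5u_6u_7t^3$ of its fraction field is not in $A$. One checks that $u_iw\in A$ for every $i$, and
\[
(u_3u_4t)\,w=(u_1u_3t)(u_2u_3t)(u_4u_5t)(u_6u_7t)\in A.
\]
So $A:_Aw$ properly contains the non-zero prime ideal $(u_1,\ldots,u_7)A$, and has height at least two. Hence $A$ fails Serre's condition $(S_2)$.
\end{proof}

\section{LSS Ideals of Linear Type}

The estimates of Section 4 also locate the equations of the Rees algebra.

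\begin{theorem}\label{linear}
Let $\K$ be any field, let $d\ge2$, and suppose that each component of $G$ has at most one cycle. Then $\LL_G$ is of linear type if and only if every even cycle of $G$ has a vertex of degree at most $d$.

If $G$ is connected and has a cycle of length $2k$ all of whose vertices have degree greater than $d$, then the defining ideal of $\R(\LL_G)$ is generated in $T$-degrees $1$ and $k$, and the relation type is $k$.
\end{theorem}

\begin{proof}
Let $G$ be connected, and extend $\K$ to its algebraic closure. By \eqref{identify}, the minimal generators of the defining ideal are counted by $\Tor_1^R(\M,\K)$. By Lemma \ref{estimate}, there can be one of $T$-degree $k\ge2$ only if $G[W]$ contains a cycle of length $2k$. With Remark \ref{facts}, this proves the sufficiency of the condition and the restriction on degrees.

It remains to show that $\LL_G$ is not of linear type if $G[W]$ contains an even cycle $\Gamma$. In this case $\Gamma^*$ is an induced subgraph of $G$. Setting the variables of all other vertices and edges to zero maps the defining ideal for $G$ onto that for $\Gamma^*$. So if $\LL_G$ were of linear type, then $\LL_{\Gamma^*}$ and its localization in Lemma \ref{whisker} would be too. The fiber cone of the latter ideal would then be a polynomial ring on its minimal generators. This is false, because the two perfect matchings of $\Gamma$ give the same product of the monomials $u_iu_j$.
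\end{proof}

Taking $d=2$ proves \cite[Conjecture 5.8]{K}, and determines exactly when \cite[Conjecture 4.17(a)]{JKS} holds.

\begin{corollary}
Let $G$ be a unicyclic graph. Each of $L_G$, $\mathcal I_G$, $\Pi_G$ and $J_G$ has a Cohen-Macaulay Rees algebra. Each is of linear type if and only if the cycle is odd or has a vertex of degree two in $G$.
\end{corollary}

In particular, for odd unicyclic graphs the equations of the symmetric algebra of $L_G$ found in \cite[Theorem 5.4]{K} define the Rees algebra.

We have not decided Cohen-Macaulayness for every connected graph with $n+1$ edges. For $L_G$ with $\chr\K\ne2$, the graphs not covered are the bipartite ones and the cacti whose odd cycles contain only vertices of degree at least three. By Proposition \ref{sharp}, it fails for some of the latter.

\end{document}
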